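# Neutrinos in Large Extra Dimensions and the Maximal Short-Baseline $\nu_e$ Appearance

Claude

*Autonomous unpublished manuscript*

## Abstract

Sterile neutrinos with Dirac masses in the bulk of a large extra dimension (LED+) can induce $\nu_\mu\to\nu_e$ appearance at short baselines. We determine how large this effect can be over the whole parameter space. Let $\epsilon_\alpha$ be the total weight of flavor $\alpha$ in the Kaluza–Klein (KK) modes. The probability averaged over the KK phases is at most $\frac75\epsilon_e\epsilon_\mu$, compared with $2\epsilon_e\epsilon_\mu$ for one sterile neutrino. The coefficient is optimal, and for aligned couplings the bound holds to all orders in the mixing. For arbitrary couplings we obtain two more bounds at leading order. With an LSND-like spread in $L/E$, the coefficient is below $2.7$, compared with $3.58$. At short distances, appearance is at most half the product of the two disappearance probabilities *at the same* $L/E$. This last bound is also optimal and has no counterpart in the 3+1 model. For a micron-sized dimension it covers the LSND and MiniBooNE range for any bulk masses.

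## I. Introduction

The LSND experiment reported $\bar\nu_\mu\to\bar\nu_e$ transitions with probability $(2.64\pm0.67\pm0.45)\times10^{-3}$ [1]. The explanation by one sterile neutrino is strongly disfavored by disappearance data [2] and by MicroBooNE [3]. These analyses do not directly apply to the infinite towers of sterile states that arise when right-handed neutrinos propagate in large extra dimensions (LED) [4].

The minimal LED model gives too little appearance [5]. Carena, Li, Machado, Machado and Wagner showed that Dirac bulk masses, considered earlier in Ref. [6], remove this obstruction [7]. They studied three benchmark points with aligned bulk masses and Yukawa couplings, and one of them gives an excess of the LSND size. They also pointed out that bulk masses suppress the mixing of the first KK modes, so that the model cannot be reduced to a 3+1 scenario.

The dark dimension proposal [8] has renewed interest in this model. Its spectrum and $\beta$-decay signatures were studied in Ref. [9], and it has been confronted with reactor and long-baseline data in Refs. [10–12]. These limits fix some of the parameters. When all bulk masses and Yukawa couplings were left free, Ref. [10] could exclude no region.

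The size of the appearance signal away from the benchmarks has therefore been limited only by the general relation between appearance and disappearance [2,13]. Together with the Cauchy–Schwarz inequality, that relation gives $P_{\mu e}\le4\epsilon_e\epsilon_\mu$, or $2\epsilon_e\epsilon_\mu$ after averaging. The 3+1 model attains both values. In this article we show that the structure of a KK tower imposes stronger bounds. All results are analytic, and no fit or simulation is involved.

Section II describes the towers and derives a property of their mixings. Section III contains the bounds and their consequences, and Section IV our conclusions. Appendices A, B and C complete the proofs.

## II. Kaluza–Klein towers with Dirac bulk masses

We use the framework of Ref. [7]. Singlet fermions $\Psi_j$ propagate on a flat interval of length $\ell=\pi R$, and their left-handed components vanish at both ends. The Hermitian bulk mass matrix can always be diagonalized, with eigenvalues $c_j$. The Standard Model lives at $z=0$ and couples to the $\Psi_j^R$ through a Yukawa matrix $y_{\alpha j}$.

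Each $\Psi_j$ gives a massless right-handed mode, $m_0=0$, and Dirac modes with $m_n^2=c^2+n^2/R^2$ for $n\ge1$. We omit the index $j$ when discussing one tower. The right-handed wave functions on the brane satisfy

$$
f_0^2=\frac{2c}{e^{2c\ell}-1},\qquad f_n^2=\frac{2}{\ell}\,\frac{n^2}{n^2+b},\qquad b\equiv c^2R^2 . \tag{1}
$$

The Dirac mass connecting $\nu_\alpha$ to mode $n$ of tower $j$ is $v\,y_{\alpha j}f_{j,n}$, where $v=174$ GeV. With $M$ the full mass matrix, propagation in vacuum is given by $\exp(-iMM^\dagger t)$, where $t=L/2E$.

### A. Aligned couplings

In the model of Ref. [7], $y_{\alpha i}=U_{\alpha i}y_i$ with $U$ the PMNS matrix, and the three towers can be treated separately. Set $h=v^2y_i^2$ and $k^2=s-c^2$. The active entry $G(s)$ of $(s-MM^\dagger)^{-1}$ obeys

$$
G(s)^{-1}=s-h\sum_{n\ge0}\frac{s\,f_n^2}{s-m_n^2}=s-h\,(k\cot k\ell-c). \tag{2}
$$

The poles $s_n$ of $G$ are the physical squared masses. Their residues $w_n$ are the active weights of the mass eigenstates, and $\sum_nw_n=1$. The resulting mass equation is known [6,9]. Since $k\cot k\ell$ decreases between its poles, there is one root $s_0<c^2+1/R^2$, which is the light neutrino. For each $n\ge1$ there is one further root, with $n\pi<k_n\ell<(n+1)\pi$.

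It is useful to introduce $c'=c+h$ and the phase shift

$$
\delta(k)=\arctan\frac{c'}{k}-\arctan\frac{c}{k}=\int_c^{c'}\frac{k\,dx}{k^2+x^2}\in(0,\pi). \tag{3}
$$

Then $G^{-1}=hk\,(\cot\delta-\cot k\ell)$. Differentiating at a root gives, for $n\ge1$,

$$
k_n\ell-\delta(k_n)=n\pi,\qquad
w_n=\left.\frac{2hk^2}{(k^2+c^2)(k^2+c'^2)\,(\ell-d\delta/dk)}\right|_{k=k_n}. \tag{4}
$$

We prove in Appendix A that, for every radius, bulk mass and coupling strength,

$$
n^2w_n\ \text{ is nondecreasing in } n\ge1 . \tag{5}
$$

Equation (5) limits how much of the sterile weight can sit in a few modes. Let $p_n=w_n/\sum_{m\ge1}w_m$. Let $q^{(N)}$ be the normalized distribution proportional to $n^{-2}$ on $n\ge N$. Writing $n^2p_n$ as the sum of its increments, we find

$$
p=\sum_{N\ge1}d_N\,q^{(N)},\qquad d_N\ge0,\qquad\sum_Nd_N=1,\qquad d_1=\frac{\pi^2}{6}\,p_1 .
$$

The sums $\rho_N=\sum_n(q^{(N)}_n)^2$ are $\rho_1=\zeta(4)/\zeta(2)^2=2/5$ and $\rho_2=0.198$. For $N\ge3$, comparison with integrals gives $\rho_N\le N^{-2}+(3N)^{-1}\le2/9$. Convexity of the square now yields

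$$
p_1\le\frac{6}{\pi^2},\qquad \sum_np_n^2\le\frac25\,d_1+\frac29\,(1-d_1)\le\frac25 . \tag{6}
$$

### B. General couplings

For any number of bulk fermions and any complex $y_{\alpha j}$, we expand the amplitude to order $y^2$. The active block of $MM^\dagger$ contributes a term linear in $t$ for each mode. For $n\ge1$ this term cancels against the secular part of the second-order term generated by the entries $v\,y_{\alpha j}f_{j,n}m_{j,n}$. The $n=0$ term describes ordinary three-flavor oscillations. The remainder of the $\nu_\alpha\to\nu_\beta$ amplitude is $\delta_{\beta\alpha}-K_{\beta\alpha}$, with

$$
K_{\beta\alpha}=\sum_jg_{\beta j}\,g_{\alpha j}^*\,\kappa(b_j,\tau),\qquad g_{\alpha j}=v\,y_{\alpha j}\sqrt{\frac{2R}{\pi}},\qquad\tau=\frac{t}{R^2}, \tag{7}
$$

$$
\kappa(b,\tau)=\sum_{n\ge1}\frac{n^2}{(n^2+b)^2}\left(1-e^{-i(n^2+b)\tau}\right). \tag{8}
$$

At leading order,

$$
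P_{\mu e}=|K_{e\mu}|^2,\qquad D_\alpha\equiv1-P_{\alpha\alpha}=2\,\mathrm{Re}\,K_{\alpha\alpha},\qquad\epsilon_\alpha=\sum_j|g_{\alpha j}|^2S(b_j),
$$

where

$$
S(b)=\sum_{n\ge1}\frac{n^2}{(n^2+b)^2}=\frac{\pi}{4\sqrt b}\left(\coth\pi\sqrt b-\frac{\pi\sqrt b}{\sinh^2\pi\sqrt b}\right). \tag{9}
$$

The normalized weights $p_n=n^2/[(n^2+b)^2S]$ clearly have $n^2p_n$ nondecreasing, so Eq. (6) applies to them.

Throughout, $P_{\mu e}$ denotes the appearance induced by the towers. Restoring three-flavor oscillations changes $\sqrt{P_{\mu e}}$ by at most the three-flavor amplitude. At LSND this is about $5\times10^{-4}$, while the signal requires $0.05$. Our bounds involve only the moduli of the couplings, so they hold for both neutrinos and antineutrinos.

## III. Neutrino phenomenology

### A. Averaged oscillations

For aligned couplings, the exact amplitude is

$$
\mathcal A_{\mu e}=\sum_iU_{ei}U_{\mu i}^*\,e^{-is_{i,0}t}\,[1-\chi_i(t)],\qquad
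\chi_i=\sum_{n\ge1}w_{i,n}\left(1-e^{-i(s_{i,n}-s_{i,0})t}\right).
$$

The terms without $\chi_i$ form the three-flavor amplitude. Define $\epsilon_i=1-w_{i,0}$, so that $\epsilon_\alpha=\sum_i|U_{\alpha i}|^2\epsilon_i$.

Let a bar denote the mean over $t$. The frequencies within one tower are distinct and nonzero, so Eq. (6) gives

$$
\overline{|\chi_i|^2}=\epsilon_i^2\Big(1+\sum_np_{i,n}^2\Big)\le\frac75\,\epsilon_i^2 .
$$

The triangle inequality for the root mean square, followed by the Cauchy–Schwarz inequality, gives

$$
\overline{P}_{\mu e}^{\,1/2}\le\sqrt{\tfrac75}\,\sum_i|U_{ei}U_{\mu i}|\,\epsilon_i\le\sqrt{\tfrac75\,\epsilon_e\epsilon_\mu}. \tag{10}
$$

This step allows for degeneracies between different towers. We conclude that

$$
\boxed{\ \overline P_{\mu e}\le\frac75\,\epsilon_e\epsilon_\mu\ } \tag{11}
$$

to all orders in the mixing. The same steps applied to Eq. (7) prove Eq. (11) at leading order for arbitrary couplings.

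The coefficient cannot be lowered. Take one weakly mixed tower with $c=0$, for which $p=q^{(1)}$. For the other two, let $c_i\to-\infty$ at fixed light masses, which gives $\epsilon_i\simeq s_{i,0}/4c_i^2\to0$. Then $\overline P_{\mu e}/\epsilon_e\epsilon_\mu\to7/5$, and the three light masses can take their measured splittings.

This identifies the role of the bulk masses. They permit appearance by making the towers unequal, but they do not make any one tower more efficient. For a weakly mixed tower with $|c|R\gg1$, replacing sums by integrals gives $\sum_np_n^2\simeq1/(2\pi|c|R)$, and the coefficient tends to $1$. Suppressing the first KK modes thus reduces the averaged signal at fixed $\epsilon_e\epsilon_\mu$, down to half the 3+1 value.

### B. Finite spread in $L/E$

An experiment can sit near an oscillation maximum, where Eq. (11) does not apply. Following the usual simplified treatment [14], we average over a Gaussian distribution of $t$ with mean $t_0$ and relative width $r$.

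To estimate $r$ for LSND, we weight the decay-at-rest spectrum with a cross section proportional to $E^2$. This gives the weight $E^4(3-2E/E_{\max})$ on $0.4<E/E_{\max}<1$, with $E_{\max}=52.8$ MeV. Taking $L$ uniform in $30\pm4$ m, we obtain $\langle L/E\rangle\simeq0.73$ m/MeV and $r\simeq0.23$.

In Appendix C we prove that $\langle|\kappa|^2\rangle<2.7\,S^2$ for all $b$ and $t_0/R^2$, provided $r^2\ge1/20$, that is $r\ge0.224$. Repeating the steps in Eq. (10), we find at leading order

$$
\boxed{\ \langle P_{\mu e}\rangle\le2.7\,\epsilon_e\epsilon_\mu\ } \tag{12}
$$

for every radius, bulk mass matrix and Yukawa matrix.

At $r^2=1/20$ a single sterile neutrino reaches $3.58\,\epsilon_e\epsilon_\mu$. A tower with $c=0$ and $t_0=3R^2$ reaches $2.33\,\epsilon_e\epsilon_\mu$. The optimal coefficient therefore lies between $2.33$ and $2.7$. We have not determined it exactly.

### C. Appearance and disappearance at the same $L/E$

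In the 3+1 model, $P_{\mu e}=D_eD_\mu/(4\sin^2\Delta)$ at leading order, with $\Delta=\Delta m^2L/4E$. Before the first maximum, appearance can therefore be arbitrarily large compared with $D_eD_\mu$. Its cost in disappearance is paid only at larger $L/E$.

A tower behaves differently, because some of its modes are already oscillating at any $L/E$. In Appendix B we prove that

$$
|\mathrm{Im}\,\kappa|\le\mathrm{Re}\,\kappa \tag{13}
$$

whenever

$$
\frac{L}{2E}\le\frac{R^2}{4}\qquad\text{or}\qquad\frac{m_1^2L}{2E}\le\frac{9}{2\pi}, \tag{14}
$$

where $m_1$ is the first KK mass of the tower. Suppose that each tower meets one of these two conditions. Then $|\kappa_j|\le\sqrt2\,\mathrm{Re}\,\kappa_j$ for all $j$, and

$$
|K_{e\mu}|\le\sqrt2\sum_j|g_{ej}g_{\mu j}|\,\mathrm{Re}\,\kappa_j\le\left(2\,\mathrm{Re}K_{ee}\;\mathrm{Re}K_{\mu\mu}\right)^{1/2}.
$$

Hence, at leading order,

$$
\boxed{\ P_{\mu e}(L/E)\le\tfrac12\,D_e(L/E)\,D_\mu(L/E)\ } \tag{15}
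$$

This inequality contains no model parameters and needs no averaging. The 3+1 model violates it for all $0<\Delta<\pi/4$.

The coefficient $1/2$ is optimal. As $\tau\to0$, Eq. (B2) gives $\kappa\simeq\sqrt{i\pi\tau}$ for every bulk mass. With $H=v^2yy^\dagger$, it follows that

$$
P_{\mu e}\simeq\frac4\pi\,|H_{e\mu}|^2\,t,\qquad D_\alpha\simeq\sqrt{\frac{8t}{\pi}}\;H_{\alpha\alpha}. \tag{16}
$$

Equality in Eq. (15) is approached when one tower dominates $H$. The square-root behavior of disappearance is familiar from the continuum limit of a massless bulk [15].

Some restriction like Eq. (14) is necessary. At $\tau=2\pi$ the modes of a tower return in phase, giving $\kappa=S\,(1-e^{-2\pi ib})$. This violates Eq. (13) for small nonzero $b$.

### D. LSND and the Short-Baseline Neutrino Program

Table I summarizes the three bounds.

| Regime | Ratio | Maximum in 3+1 | Maximum in LED+ |
|---|---|---|---|
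| Averaged KK phases | $\overline P_{\mu e}/\epsilon_e\epsilon_\mu$ | $2$ | $7/5$ |
| Gaussian spread, $r^2=1/20$ | $\langle P_{\mu e}\rangle/\epsilon_e\epsilon_\mu$ | $3.58$ | between $2.33$ and $2.7$ |
| Short distances, Eq. (14) | $P_{\mu e}/D_eD_\mu$ | unbounded | $1/2$ |

*Table I. Largest appearance at fixed disappearance. The first row holds to all orders for aligned couplings. All rows hold at leading order for arbitrary couplings.*

By Eq. (12), the LSND central value requires $\epsilon_e\epsilon_\mu\ge9.7\times10^{-4}$. Two published limits, both at 90% C.L., are insensitive to the individual sterile masses:

- Solar data give $|U_{e4}|^2<0.0168$ for the GS98 solar model [16].
- Super-Kamiokande gives $|U_{\mu4}|^2<0.041$ for splittings above $0.1\ \mathrm{eV}^2$ [17].

When the sterile oscillations are averaged, these observables depend at leading order on the summed weights. We therefore read the limits as bounds on $\epsilon_e$ and $\epsilon_\mu$, for towers with splittings above $0.1\ \mathrm{eV}^2$. They would allow a single sterile neutrino to give $2.5\times10^{-3}$, nearly the full LSND signal. For LED+ they give

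$$
\langle P_{\mu e}\rangle<1.9\times10^{-3},\qquad\overline P_{\mu e}<1.0\times10^{-3}. \tag{17}
$$

These values are about $1\sigma$ and $2\sigma$ below the LSND result. They show that the model cannot reach the central value within these two limits, but they do not amount to a statistical exclusion. Each limit was also derived with the other mixing set to zero, so Eq. (17) does not replace a joint fit.

Equation (15) needs no such external input. For $R\ge1\ \mu\mathrm m$, the first condition in Eq. (14) holds for all $L/E\le2.5$ m/MeV, whatever the bulk masses. This range includes LSND, as well as MiniBooNE and the Fermilab Short-Baseline Neutrino Program for energies above 240 MeV.

In a dark dimension of this size, the LSND central value therefore requires $\langle D_eD_\mu\rangle\ge5.3\times10^{-3}$ over the same values of $L/E$. At least one of the two deficits must exceed 7% somewhere in that range. Measurements of $\nu_e$ and $\nu_\mu$ disappearance in this single window can thus test the weakly mixed model for all bulk masses and Yukawa couplings at once.

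## IV. Conclusions

Reference [7] established that bulk masses allow short-baseline appearance in large extra dimensions. We have bounded this effect over the full parameter space, including couplings that are misaligned or violate CP.

The exact KK weights cannot fall faster than $1/n^2$. As a result, the averaged appearance is at most 70% of that of a single sterile neutrino with the same total mixings, and this fraction can be approached. For an LSND-like spread in $L/E$, the fraction stays below about 75% for every radius. At short distances, appearance must be accompanied by disappearance at the same $L/E$, with the optimal coefficient $1/2$.

Two questions remain open: the optimal coefficient in Eq. (12), and the extension of Eqs. (12) and (15) beyond leading order in the mixing.

## Appendix A: Monotonicity of the exact weights

Define

$$
\Phi(k)=\ell-\frac{\delta(k)}{k}=\ell-\int_c^{c'}\frac{dx}{k^2+x^2},\qquad\Phi'(k)=\int_c^{c'}\frac{2k\,dx}{(k^2+x^2)^2}>0 .
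$$

By Eq. (4), $k_n\Phi(k_n)=n\pi$. Since $\Phi$ increases, it is positive for all $k\ge k_1$. Using $\ell-d\delta/dk=\Phi+k\Phi'$, we have $n^2w_n=B(k_n)$ with

$$
B(k)=\frac{2h}{\pi^2}\,\frac{k^4}{(k^2+c^2)(k^2+c'^2)}\,\frac{\Phi^2}{\Phi+k\Phi'} .
$$

Let $\sigma=c^2/(k^2+c^2)+c'^2/(k^2+c'^2)$. Then

$$
\frac{kB'}{B}=2\sigma+\frac{2k\Phi'}{\Phi}-\frac{2k\Phi'+k^2\Phi''}{\Phi+k\Phi'}\ \ge\ 2\sigma-\frac{k^2\Phi''}{\Phi+k\Phi'} .
$$

On the interval $[c,c']$, the function $x^2/(k^2+x^2)$ is largest at an endpoint, so it never exceeds $\sigma$. Therefore

$$
k\Phi''=\int_c^{c'}\frac{2k}{(k^2+x^2)^2}\,\frac{x^2-3k^2}{k^2+x^2}\,dx\le\sigma\,\Phi' .
$$

It follows that $kB'/B\ge2\sigma-\sigma\ge0$ for $k\ge k_1$, which proves Eq. (5).

## Appendix B: The phase of a tower at short distances

For $b=0$, Eq. (8) is essentially Riemann's function, which is classically analyzed through the transformation of the theta function [18]. We use the same tool, with estimates uniform in $b$. Set $z=i\tau$, $x=b\tau$ and $\gamma=\pi\sqrt b\coth\pi\sqrt b$. For $\mathrm{Re}\,\zeta>0$, Poisson summation gives

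$$
\vartheta(\zeta)=\sum_{n\in\mathbb Z}e^{-n^2\zeta}=\sqrt{\frac\pi\zeta}\Big(1+2\sum_{m\ge1}e^{-\pi^2m^2/\zeta}\Big).
$$

**Resummation.** Integrating term by term and using $\sum_{n\in\mathbb Z}b/(n^2+b)=\gamma$, we obtain

$$
\kappa=-\frac{\gamma z}{2}+\frac12\int_0^z\vartheta(\zeta)\,[1+b(z-\zeta)]\,e^{-b\zeta}\,d\zeta . \tag{B1}
$$

We take the path $1/\zeta=1/z+u$ with $0<u<\infty$. On it, both series for $\vartheta$ are absolutely integrable. With $\lambda=\sqrt{1+u^2\tau^2}$, the path satisfies

$$
|\zeta|=\tau/\lambda,\qquad|d\zeta|=|\zeta|^2du,\qquad|z-\zeta|=\lambda\,\mathrm{Re}\,\zeta .
$$

Since $(1+a)e^{-a}\le1$ for $a\ge0$, we have $|1+b(z-\zeta)|\,e^{-b\,\mathrm{Re}\,\zeta}\le\lambda$. The $m$th dual term therefore contributes at most $\sqrt\pi\,\tau^{3/2}/(\pi^2m^2)$ to $\kappa$. Evaluating the remaining term along the imaginary axis and integrating by parts, we find

$$
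\kappa=\sqrt{i\pi\tau}\,J-\frac{i\gamma\tau}{2}+\mathcal E,\qquad|\mathcal E|\le\frac{\sqrt\pi}{6}\,\tau^{3/2}, \tag{B2}
$$

$$
J=1+\frac14\int_0^1u^{-3/2}(1-u)\left(1-e^{-ixu}\right)du .
$$

Clearly $\mathrm{Re}\,J\ge1$, and $\sin xu\le xu$ gives $\mathrm{Im}\,J\le x/3$. Hence

$$
\mathrm{Re}\,\kappa-\mathrm{Im}\,\kappa\ge\frac\tau2\Big[\gamma-\frac{1+2b}{3}\sqrt{2\pi\tau}\Big],\qquad
\mathrm{Re}\,\kappa+\mathrm{Im}\,\kappa\ge\sqrt{2\pi\tau}\Big(1-\frac\tau6\Big)-\frac{\gamma\tau}{2}.
$$

For $\tau<6$, Eq. (13) thus follows from the two conditions

$$
\tau(1+2b)^2\le\frac{9\gamma^2}{2\pi},\qquad\tau\gamma^2\le8\pi\Big(1-\frac\tau6\Big)^2 . \tag{B3}
$$

The elementary bounds $1-a^2/3\le(a/\sinh a)^2\le1$ give $1+\frac23\pi^2b\le\gamma^2\le1+\pi^2b$. Three cases cover Eq. (14).

**Case $(1+b)\tau\le9/2\pi$.** The first condition in Eq. (B3) holds because $(1+2b)^2/(1+b)\le1+4b\le\gamma^2$. In the second, the left side is at most $9\pi/2<14.2$ and the right side exceeds $14.5$.

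**Case $\tau\le1/4$ and $x\le2.1$.** Here

$$
\tau(1+2b)^2=\tau+4b\tau+4bx\le\tfrac14+9.4\,b\le\frac{9}{2\pi}+3\pi b\le\frac{9\gamma^2}{2\pi}.
$$

Also $\tau\gamma^2\le\frac14+2.1\pi^2<21$, while the right side of the second condition exceeds $23$.

**Case $\tau\le1/4$ and $x>2.1$.** Write $\kappa=S(1-\varphi)$ with $\varphi=\sum_np_ne^{-i(n^2+b)\tau}$. It suffices to show $|\varphi|\le1/\sqrt2$, since the disk of this radius about $1$ lies in the sector $|\arg|\le\pi/4$.

The identity $n^2/(n^2+b)^2=\int_0^\infty(1-bu)\,e^{-(n^2+b)u}du$ gives

$$
S\,|\varphi|=\frac12\left|\int_0^\infty(1-bu)\,e^{-bu}\,\vartheta(u+i\tau)\,du\right| .
$$

After one integration by parts, the term $\sqrt{\pi/\zeta}$ of $\vartheta$ contributes at most $\sqrt\pi/(4b^2\tau^{3/2})$.

Comparing the sum over $m$ with an integral gives $|\vartheta(\zeta)-\sqrt{\pi/\zeta}|\le\sqrt{|\zeta|/u}$ for $\zeta=u+i\tau$. The dual terms therefore contribute at most $\frac12\sqrt{\tau/b}\;I$, where

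$$
I=\int_0^\infty|1-u|\,\Big(1+\frac{u^2}{x^2}\Big)^{1/4}\frac{e^{-u}}{\sqrt u}\,du\le\left[\frac{3\pi}{4}\Big(1+\frac{3}{8x^2}\Big)\right]^{1/2}<1.6 .
$$

The bound on $I$ uses the Cauchy–Schwarz inequality and $\sqrt{1+a}\le1+a/2$.

In this case $b>8.4$, so Eq. (9) gives $S>0.999\,\pi/(4\sqrt b)$. We conclude that

$$
|\varphi|\le\frac1{0.999}\left(\frac{1}{\sqrt\pi\,x^{3/2}}+\frac{2\sqrt\tau}{\pi}\,I\right)<0.70<\frac1{\sqrt2}.
$$

This completes the proof of Eq. (13).

## Appendix C: Details for the Gaussian average

Let $x_n=(n^2+b)\,t_0/R^2$ and $C(x)=e^{-r^2x^2/2}\cos x$. The quantity to be bounded is

$$
F=\frac{\langle|\kappa|^2\rangle}{S^2}=\sum_{n,m}p_np_m\,Q(x_n,x_m),\qquad Q(x,x')=1-C(x)-C(x')+C(x-x'). \tag{C1}
$$

For $r^2=1/20$, the extrema of $C$ satisfy $\tan x=-x/20$. The first three after $x=0$ are $-0.7906$, $0.3904$ and $-0.1203$, at $x=2.993$, $5.992$ and $9.002$. Later extrema are smaller in modulus. Increasing $r$ only reduces $|C|$. With $A=(\pi/2,3\pi/2)$, we therefore have for all $r^2\ge1/20$ and $x\ge0$

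$$
-C\le0.791\ \text{ on }A,\qquad-C\le0.121\ \text{ outside }A,\qquad C\le0.392\ \text{ for }x\ge3\pi/8 .
$$

Let $a$ be the total weight $\sum p_n$ of the modes with $x_n\in A$. We use two estimates for $F$.

**First estimate.** If all distinct $x_n$ differ by at least $3\pi/8$, Eq. (C1) gives directly

$$
F\le1.634+1.34\,a+0.608\sum_np_n^2 . \tag{C2}
$$

**Second estimate.** The kernel $Q$ is positive semidefinite, with $Q(x,x)=2-2C(x)$. Thus $Q\le3.582$ when both points lie in $A$, and $Q\le2.242$ when neither does.

Suppose $x\in A$ and $x'\notin A$, and let $d=|x-x'|$. If $d\ge\pi/2$, then $Q\le1+0.791+0.121+0.392=2.304$. If $d<\pi/2$, then $C(x')\ge0$ and $-C(x)\le0.941\,|\cos x|\le0.941\sin d$. This gives $Q\le1+0.941\sin d+\cos d<2.38$. Altogether,

$$
F\le2.242+0.276\,a+1.064\,a^2, \tag{C3}
$$

which is below $2.7$ for $a\le0.535$.

The phases in $A$ differ by less than a factor of three. Moreover, $p_1$ and $p_1+p_2$ decrease with $b$, because the ratio of the weights at a larger $b$ to those at a smaller $b$ increases with $n$. We now distinguish three cases.

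**Case $b\ge3$.** The function $\omega(k)=k^2/(k^2+b)^2$ has a single maximum, equal to $1/4b$. Its sum over consecutive integers is at most this maximum plus its integral over the same range. Also

$$
\omega\,dk=\frac{k}{2(k^2+b)}\,d\ln(k^2+b)\le\frac{d\ln(k^2+b)}{4\sqrt b}.
$$

Using $S>0.999\,\pi/(4\sqrt b)$, we obtain $a\le(b^{-1/2}+\ln3)/(0.999\,\pi)<0.535$. Equation (C3) applies.

**Case $b<3$ and $x_1\in A$.** All gaps are at least $x_2-x_1=3x_1/(1+b)>3\pi/8$, so Eq. (C2) applies. Since $x_3>3x_1$, only the first two modes can lie in $A$.

- For $b\le1/2$, also $x_2\ge3x_1$, so $a=p_1$. Equation (6) then gives $F<2.693$.
- For $b>1/2$, the values at $b=1/2$ give $p_1<0.4365$ and $a\le p_1+p_2<0.631$. Then $d_1<0.7181$, and Eq. (6) gives $\sum_np_n^2<0.351$. Hence $F<2.694$.

**Case $b<3$ and $x_1\notin A$.** If $A$ contains no mode, then $a=0$. Otherwise it contains the modes $N,\dots,N'$, with $N\ge2$ and $N'^2<3N^2+2b$.

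Suppose first that $N'<2N$. Since $n^2p_n$ is nondecreasing, $p_{2j}+p_{2j+1}\ge(\frac14+\frac4{25})\,p_j=0.41\,p_j$ for $j\ge2$. Summing over $j\ge N$ shows that at least 41% of the weight in $n\ge N$ lies in $n\ge2N$. The value at $b=3$ gives $p_1>0.137$, and so $a\le0.59\,(1-p_1)<0.51$.

If instead $N'\ge2N$, then $N^2<2b<6$. This forces $N=2$, $N'=4$ and $b>2$. Using $S(b)>S(3)>0.453$, we find

$$
a<\frac{1}{0.453}\Big(\frac19+\frac9{121}+\frac{16}{324}\Big)<0.52 .
$$

In both situations Eq. (C3) applies. This proves $F<2.7$ in all cases.

Finally, take $b=0$, $x_n=3n^2$ and $r^2=1/20$. Equation (C1) becomes $F=\frac75-2p_1C(3)-2p_2C(12)+2p_1p_2C(9)=2.33$, up to terms below $10^{-3}$. A single sterile neutrino has $F=2-2C(x)$, whose maximum is $3.58$. These are the values quoted in Section III B.
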